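\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{question}[subsubsection]{Question}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\numberwithin{equation}{subsection}

\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\Hdg}{{\rm Hdg}}
\newcommand{\BH}{{\rm BH}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
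\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[The Beilinson-Hodge conjecture for $H^2$]{On the Beilinson-Hodge conjecture for $H^2$ and varieties with representable zero cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every smooth complex variety $X$ we show that the image of the cycle map
$$
H^2_M(X,\Q(2)) \to \Hom_{{\rm MHS}}(\Q(-2),H^{2}(X,\Q))
$$
is cut out by a reciprocity law in $K_1$ of a single curve. If the zero cycles of a compactification are supported on a curve, we prove surjectivity under a condition on the boundary, and show that this condition cannot be dropped.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Let $X$ be a smooth complex algebraic variety. We write $\BH(X,n)$ for the statement that the cycle map
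$$
\bar c: H^n_M(X,\Q(n)) \xr{} \Hom_{{\rm MHS}}(\Q(-n),H^{n}(X,\Q))
$$
is onto; this is known as the Beilinson-Hodge conjecture. The target consists of the logarithmic $n$-forms with rational periods. Passing to the limit over the non-empty open subsets gives a statement $\BH(\eta,n)$ for the generic point $\eta$, which asks that such forms be sums of products of logarithmic differentials of rational functions.

The case $n=1$ is classical \cite[Proposition~2.12]{EV}. Asakura and Saito treated general open complete intersections \cite{AS}, and Arapura and Kumar treated semi-abelian varieties and products of curves \cite{AK}. For $n=2$, M.~Saito \cite{SaM}, de~Jeu and Lewis \cite{JL}, and Chatzistamatiou \cite{Ch} related the conjecture to the kernel of the regulator on $H^3_M(\bar X,\Q(2))$, where $\bar X$ is a smooth compactification. Chatzistamatiou deduced that $\BH(X,2)$ holds if $\CH_0(\bar X)_\Q=\Q$. His argument needs $H^1(\bar X,\Q)=0$ in order to pass from $\eta$ to $X$, and he asks what happens otherwise.

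We consider $n=2$ and allow $\CH_0(\bar X)_\Q$ to be supported on a curve. The Albanese map then factors through a fibration $f:\bar X\to B$ over a point or a smooth projective curve. Let $V(B)$ be Bloch's group \cite{Bl}, that is, the kernel of the norm $SK_1(B)_\Q\to \C^*_\Q$. It is spanned by symbols $\{\lambda,L\}$ with $\lambda\in\C^*$ and $L\in \Pic^0(B)$.

\begin{thm*}[cf.~Theorem \ref{main-thm} and Lemma \ref{lemma-choice-Sigma}]
Let $X$ be a non-empty open subset of a smooth, connected, projective variety $\bar X$, with complement $D$. Suppose that $\CH_0(\bar X)_\Q$ is supported on a curve, and set $\Gamma=\ker(\Pic^0(B)_\Q\to \Pic(X)_\Q)$.
\begin{enumerate}
\item There is an exact sequence
$$
H^2_M(X,\Q(2))\xr{\bar c} \Hom_{{\rm MHS}}(\Q(-2),H^2(X,\Q))\xr{\rho} V(B)/\{\C^*,\Gamma\},
$$
where $\rho$ is an explicit sum of symbols formed from the residues along $D$.
\item Let $B$ be a curve. Then $\BH(X,2)$ holds if the fibres $f^*[b]$, $b\in\Sigma$, have the same class in $\Pic(X)_\Q$, where $\Sigma\subset B$ is either of the following sets.
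\begin{itemize}
\item[(a)] The image of the points at infinity of a closed irreducible curve in $X$ that dominates $B$.
\item[(b)] The image of the vertical components of $D$. Here we assume that $D$ and each fibre of $f$ together form a simple normal crossing divisor near $D$, and that the general fibre of $X\to B$ has non-zero Euler characteristic.
\end{itemize}
\item The open sets $U\subset X$ that satisfy $\BH(U,2)$ form a basis of the topology.
\end{enumerate}
\end{thm*}

If $\CH_0(\bar X)_\Q=\Q$ then $B$ is a point and $V(B)=0$, so (1) contains the theorem of \cite{Ch}; quasi-projectivity is no restriction (Lemma \ref{lemma-birational}). The condition in (2) is satisfied, for instance, if $X$ does not meet the fibres over $\Sigma$. The assumption on $\CH_0$ holds for all fibrations in rationally connected varieties over a curve, and for all irregular surfaces with $p_g=0$ \cite{BKL}. For regular surfaces with $p_g=0$ it is Bloch's conjecture, for which we refer to the recent preprint \cite{OA} and the work cited there; we do not use it.

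We complement the main theorem in three ways. First, $B$ may be replaced by a base of any dimension. If $X\to T$ induces an isomorphism on $\CH_0$ of compactifications and is admissible (Definition \ref{definition-admissible}), then $\BH(T,2)$ implies $\BH(X,2)$ (Theorem \ref{thm-relative}). This gives cases of the conjecture in which $\CH_0(\bar X)$ is infinite dimensional.

Second, the description of the image in (1) holds for \emph{every} $X$, without any assumption on zero cycles, if $B$ is replaced by a very general complete intersection curve in $\bar X$ (Theorem \ref{thm-curve}).

Third, we answer the question of \cite{Ch}. For a smooth projective variety $Y$ of dimension $\geq 2$, the statement $\BH(U,2)$ holds for all open $U\subset Y$ if and only if $\BH(\eta,2)$ holds and $H^1(Y,\Q)=0$ (Theorem \ref{thm-question}). So $\rho$ does not vanish in general. Neither the condition on $\Sigma$ nor the one on the Euler characteristic can be omitted from (2b) (Example \ref{example-sharp}). Like Jannsen's examples in other degrees \cite[\textsection9]{J2}, ours depend on a transcendental parameter.

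We do not prove $\BH(\eta,2)$ in general. Consequently $\BH(X,2)$ remains open for arbitrary $X$ with $H^1(\bar X,\Q)=0$.

As in \cite{Ch}, the assumption on zero cycles enters through the method of Bloch and Srinivas \cite{BS}. The additional tool is the top Chern class of the relative logarithmic cotangent sheaf, which annihilates cohomology with support in the boundary. This use of it is modelled on the Becker-Gottlieb transfer \cite{BG} and on T.~Saito's relative Chern class \cite{SaT}. The proof of Theorem \ref{thm-curve} spreads cycles over the universal hypersurface, an idea familiar from Nori's work \cite{No}.

\section{The cycle map in weight two}

\subsection{Motivic and absolute Hodge cohomology}
Varieties are defined over $\C$ unless another field is specified, and $A_\Q=A\otimes_\Z\Q$. The symbol $?$ stands for $M$ (motivic cohomology) or $\mc H$ (absolute Hodge cohomology \cite{Be}). The Hodge realization \cite{Hu} of Voevodsky's category $DM_{gm,\Q}$ \cite{Voe} is a triangulated tensor functor. For a smooth variety $Y$ and a closed subset $Z$ it gives cycle maps
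$$
c:H^q_{Z,M}(Y,\Q(p))\xr{} H^q_{Z,\mc H}(Y,\Q(p)),
$$
see \cite[\textsection1, \textsection2.1]{Ch}. They commute with pull-backs, products, localization sequences, and correspondences between smooth projective varieties. If $Z$ is smooth of pure codimension $e$, they also commute with the Gysin isomorphisms
\begin{equation}\label{equation-Gysin}
H^q_{Z,?}(Y,\Q(p))\cong H^{q-2e}_?(Z,\Q(p-e)).
\end{equation}
There are natural exact sequences
\begin{multline}\label{equation-absolute-Hodge}
0\xr{} \Ext^1(\Q,H^{q-1}_Z(Y,\Q)(p)) \xr{} H^q_{Z,\mc H}(Y,\Q(p))\\ \xr{} \Hom(\Q,H^q_Z(Y,\Q)(p))\xr{} 0,
\end{multline}
with $\Hom$ and $\Ext$ in the category of mixed Hodge structures, where $\Ext^2=0$. The groups $H^0_?(Y,\Q(1))$ vanish, and by \cite[Proposition~2.12]{EV} we have
\begin{equation}\label{equation-units}
\OO(Y)^*_\Q=H^1_M(Y,\Q(1))\xr{\cong} H^1_{\mc H}(Y,\Q(1)).
\end{equation}
We set $\Hdg(Y)=\Hom(\Q(-2),H^2(Y,\Q))$. A class in $H^2_{\mc H}(Y,\Q(2))$ or in $\Hdg(Y)$ is called \emph{motivic} if it comes from $H^2_M(Y,\Q(2))$.

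\subsection{Symbols}
Let $W$ be smooth and connected over a subfield $F$ of $\C$. The group $H^3_M(W,\Q(2))$ is the middle cohomology of the Gersten complex
\begin{equation}\label{equation-Gersten}
K_2(F(W))_\Q\xr{} \bigoplus_{x\in W^{(1)}}F(x)^*_\Q\xr{} \bigoplus_{x\in W^{(2)}}\Q,
\end{equation}
compatibly with flat pull-back (cf.~\cite{MS}, \cite[\textsection2.2]{Ch}). In particular, each of its elements vanishes on a dense open subset.

For $u\in \OO(W)^*_\Q$ and $L\in\Pic(W)_\Q$ we denote the product in $H^3_M(W,\Q(2))$ by $\{u,L\}$. If $Z$ is a prime divisor then $\{u,[Z]\}$ is represented by the function $u|_Z$ on $Z$. For a subspace $\Lambda\subset \Pic(W)_\Q$ we write $\{F^*,\Lambda\}$ for the span of the $\{\lambda,L\}$ with $\lambda\in F^*$ and $L\in\Lambda$. If $Z\subset W$ is a smooth prime divisor, $u$ is a unit on $W\backslash Z$, and $L\in \Pic(W)_\Q$, then the boundary map of the localization sequence satisfies
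\begin{equation}\label{equation-residue}
\partial\{u,L\}=\ord_Z(u)\cdot L|_Z \quad\text{in $\Pic(Z)_\Q$.}
\end{equation}

For a smooth, connected, projective curve $B$ over $\C$, the group $H^3_M(B,\Q(2))=SK_1(B)_\Q$ is spanned by the $\{\lambda,[b]\}$. The cycle map to $H^3_{\mc H}(B,\Q(2))=\C^*_\Q$ is the norm $\{\lambda,[b]\}\mapsto\lambda$. Its kernel is $V(B)=\{\C^*,\Pic^0(B)_\Q\}$. If $B$ is a point we set $V(B)=0$.

\begin{lemma}\label{lemma-descent}
Let $W$ be smooth over $F\subset \C$, let $\xi\in H^3_M(W,\Q(2))$, and let $\Lambda\subset\Pic(W)_\Q$ be a subspace. If the pull-back of $\xi$ to $W_\C$ lies in $\{\C^*,\Lambda\}$ then $\xi\in\{F^*,\Lambda\}$.
\begin{proof}
An equality $\xi=\sum_j\{\lambda_j,L_j\}$ on $W_\C$ already holds on $W\times_F\Spec(A)$ for a smooth, finitely generated $F$-algebra $A\subset\C$ with $\lambda_j\in A^*$. Restrict it to a closed point of $\Spec(A)$, push forward to $W$ using the projection formula, and divide by the degree of the point.
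\end{proof}
\end{lemma}

\subsection{Kernel and cokernel}
For a smooth variety $Y$ we define
\begin{align*}
R(Y)&={\rm coker}\left(H^2_M(Y,\Q(2))\xr{} H^2_{\mc H}(Y,\Q(2))\right),\\
N(Y)&=\ker\left(H^3_M(Y,\Q(2))\xr{} H^3_{\mc H}(Y,\Q(2))\right).
\end{align*}
If $Y$ is connected with generic point $\eta_Y$, we set $R(\eta_Y)=\varinjlim_U R(U)$, where $U$ runs over the non-empty open subsets. The results of this subsection are variants of \cite[Lemma~3.1]{J1}, \cite[\textsection4, \textsection6]{JL} and \cite[\textsection2]{Ch}. We prove them in the form we need.

\begin{lemma}\label{lemma-supports}
Let $Y$ be smooth and $D\subset Y$ closed and nowhere dense. Then $H^2_{D,?}(Y,\Q(2))=0$, and $c:H^3_{D,M}(Y,\Q(2))\to H^3_{D,\mc H}(Y,\Q(2))$ is bijective. The latter groups vanish if $D$ has codimension $\geq 2$.
\begin{proof}
Let $Z\subset Y$ be closed. We stratify $Z$ by smooth subvarieties and use \eqref{equation-Gysin}. If $Z$ has codimension $\geq 3$ then $H^q_{Z,?}(Y,\Q(2))=0$ for $q\leq 5$. If $Z$ has codimension $\geq 2$, it follows that the group vanishes for $q\leq 3$, and that for $q=4$ it has the components of codimension $2$ as a basis.

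Choose $Z\subset D$ of codimension $\geq 2$ in $Y$ such that $D\backslash Z$ is a smooth divisor in $Y\backslash Z$. Then $H^2_{D,?}(Y,\Q(2))$ injects into $H^0_?(D\backslash Z,\Q(1))=0$, and the sequence
\begin{equation}\label{equation-supports}
0\xr{} H^3_{D,?}(Y,\Q(2))\xr{} H^1_?(D\backslash Z,\Q(1))\xr{} H^4_{Z,?}(Y,\Q(2))
\end{equation}
is exact. The claim follows from \eqref{equation-units}.
\end{proof}
\end{lemma}

Set $U=Y\backslash D$ and let $a\in H^2_{\mc H}(U,\Q(2))$. By the lemma, its boundary $\partial a$ comes from a unique class in $H^3_{D,M}(Y,\Q(2))$. We denote the image of this class in $H^3_M(Y,\Q(2))$ by $\delta(a)$. Its image $r\in\OO(D\backslash Z)^*_\Q$ under \eqref{equation-supports} is called the \emph{residue} of $a$; it represents $\delta(a)$ in \eqref{equation-Gersten}. The residue along $D\backslash Z$ of the logarithmic $2$-form attached to $a$ is $dr/r$.

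The map $\delta$ commutes with pull-back along morphisms of pairs $(Y',U')\to (Y,U)$. In particular, if a smooth closed curve $C\subset Y$ avoids $Z$ and meets $D$ transversally then
\begin{equation}\label{equation-curve}
\delta(a)|_C=\sum_{x\in C\cap D}\{r(x),[x]\}.
\end{equation}

\begin{proposition}\label{proposition-R-N}
Let $Y$ be smooth and connected, and $U\subset Y$ a non-empty open subset. There are exact sequences
\begin{gather}
0\xr{} R(Y)\xr{} R(U)\xr{\delta} N(Y)\xr{} N(U),\label{equation-R-N}\\
0\xr{} R(Y)\xr{} R(\eta_Y)\xr{\delta} N(Y)\xr{} 0.\label{equation-R-N-generic}
\end{gather}
\begin{proof}
We omit the coefficients $\Q(2)$ and compare the exact sequences
$$
0\xr{} H^2_?(Y)\xr{} H^2_?(U)\xr{\partial} H^3_{D,?}(Y)\xr{} H^3_?(Y)\xr{} H^3_?(U).
$$
They show that $\delta$ takes values in $\ker(N(Y)\to N(U))$, and that it kills motivic classes and classes coming from $Y$.

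Suppose $a\in H^2_{\mc H}(Y)$ and $a|_U=c(\beta)$. Then $\partial\beta=0$ by Lemma \ref{lemma-supports}, so $\beta$ extends to $Y$, and the extension maps to $a$. Next, suppose $a\in H^2_{\mc H}(U)$ and $\delta(a)=0$. Then $\partial a=c(\partial\beta)$ for some $\beta\in H^2_M(U)$, so $a-c(\beta)$ extends to $Y$. Finally, if $\xi\in N(Y)$ vanishes on $U$ then it comes from some $\zeta\in H^3_{D,M}(Y)$. As $c(\zeta)$ maps to zero in $H^3_{\mc H}(Y)$, we have $c(\zeta)=\partial a$ and $\xi=\delta(a)$ for some $a$.

This proves \eqref{equation-R-N}, and \eqref{equation-R-N-generic} is its limit over $U$.
\end{proof}
\end{proposition}

\begin{lemma}\label{lemma-birational}
A proper birational morphism $X'\to X$ of smooth connected varieties induces isomorphisms on $H^2_?(-,\Q(2))$ and on $\Hdg$.
\begin{proof}
The morphism is an isomorphism over an open set $X_0\subset X$ whose complement has codimension $\geq 2$. By Lemma \ref{lemma-supports}, the composite
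$$
H^2_?(X,\Q(2))\xr{} H^2_?(X',\Q(2))\xr{} H^2_?(X_0,\Q(2))
$$
is bijective and the second map is injective. So the first map is bijective. The map $\Hdg(X)\to\Hdg(X')$ is then surjective by \eqref{equation-absolute-Hodge}. It is injective because $H^2(X,\Q)\to H^2(X',\Q)$ is.
\end{proof}
\end{lemma}

By Chow's lemma and resolution of singularities, nothing is lost if we assume from now on that \emph{all varieties are quasi-projective and all compactifications are smooth and projective}.

\begin{proposition}\label{proposition-cokernel}
Let $Y$ be smooth, connected and projective, and $U\subset Y$ a non-empty open subset. Set $\Gamma_U=\ker(\Pic^0(Y)_\Q\to\Pic(U)_\Q)$. Then $\{\C^*,\Gamma_U\}\subset N(Y)$, and there is an exact sequence
$$
H^2_M(U,\Q(2))\xr{\bar c}\Hdg(U)\xr{\rho} N(Y)/\{\C^*,\Gamma_U\}\xr{} H^3_M(U,\Q(2)),
$$
where $\rho(\alpha)=\delta(a)$ for any lift $a\in H^2_{\mc H}(U,\Q(2))$ of $\alpha$.
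\begin{proof}
Two lifts differ by an element of $J=\Ext^1(\Q,H^1(U,\Q)(2))$. We claim that $\delta(J)=\{\C^*,\Gamma_U\}$.

Let $\Div_D$ be the space of $\Q$-divisors supported in $D=Y\backslash U$, and $\Div^0_D$ the subspace of homologically trivial ones. The image of $\Div^0_D$ in $\Pic(Y)_\Q$ is $\Gamma_U$. We have $H^2_D(Y,\Q)=\Div_D\otimes\Q(-1)$, and the image of $H^1(U,\Q)$ in this group is $\Div_D^0\otimes\Q(-1)$. Since $\Ext^1(\Q,-)$ is right exact, $\partial$ maps $J$ onto
$$
\C^*\otimes\Div^0_D\subset \C^*\otimes\Div_D=\Ext^1(\Q,H^2_D(Y,\Q)(2))\subset H^3_{D,\mc H}(Y,\Q(2)).
$$
The last inclusion is the product of constants with divisor classes. This proves the claim, so $\rho$ is well defined.

If $\rho(\alpha)=0$ then $\alpha$ has a lift $a$ with $\delta(a)=0$. By \eqref{equation-R-N}, $a$ is the sum of a motivic class and a class from $Y$. As $\Hdg(Y)=0$ for weight reasons, $\alpha$ is motivic. The remaining assertions are immediate from \eqref{equation-R-N}.
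\end{proof}
\end{proposition}

\subsection{Zero cycles}

\begin{proposition}\label{proposition-zero-cycles}
Let $f:Y\to Y'$ be a surjective morphism of smooth, connected, projective varieties such that $f_*:\CH_0(Y)_\Q\to\CH_0(Y')_\Q$ is bijective. Then $f^*$ induces isomorphisms
$$
R(Y')\cong R(Y),\qquad N(Y')\cong N(Y),\qquad R(\eta_{Y'})\cong R(\eta_Y).
$$
\begin{proof}
Choose a $\Q$-cycle $z$ on $Y$ of dimension $\dim Y'$ with $f_*z=[Y']$. The correspondence $s=(f,{\rm id})_*z$ from $Y'$ to $Y$ satisfies $f\circ s=\Delta_{Y'}$. Hence $s^*f^*={\rm id}$, and $\gamma=\Delta_Y-s\circ f$ acts as zero on $\CH_0(Y)_\Q$.

By Bloch and Srinivas (\cite{BS}, \cite[Theorem~10.19]{Voi}), a correspondence with this property is supported on $Z\times Y$ for a divisor $Z\subset Y$. Let $\tilde Z$ be a resolution of $Z$. The action of $\gamma^*$ on $H^q_?(Y,\Q(2))$ factors through $H^{q-2}_?(\tilde Z,\Q(1))$, compatibly with $c$. For $q=2$ this group is zero, and for $q=3$ the cycle map is injective on it. Thus $\gamma^*$ kills $R(Y)$ and $N(Y)$, that is, $f^*s^*={\rm id}$ on these groups. The third isomorphism follows from \eqref{equation-R-N-generic}.
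\end{proof}
\end{proposition}

\section{The Beilinson-Hodge conjecture for fibrations}

\subsection{The logarithmic Euler class}

\begin{definition}\label{definition-admissible}
A dominant morphism $f:X\to T$ of smooth connected varieties is \emph{admissible} if one of the following conditions holds.
\begin{itemize}
\item[(a)] Some closed subvariety of $X$ is proper and surjective over $T$.
\item[(b)] The general fibre of $f$ has non-zero topological Euler characteristic, and $f$ extends to a projective morphism $\bar f:P\to T$, with $P$ smooth and connected and $X=P\backslash D$, whose boundary $D$ is horizontal and log smooth. By this we mean that there are a simple normal crossing divisor $\Delta\subset T$, possibly empty, and an open neighbourhood $P_0$ of $D$ such that, with $F=\bar f^{-1}(\Delta)_{\rm red}$,
\begin{itemize}
\item[--] $D$ is a divisor which has no component in common with $F$,
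\item[--] $D+F$ has simple normal crossings on $P_0$,
\item[--] $\bar f^*\Omega^1_T(\log\Delta)$ is a subbundle of $\Omega^1_{P}(\log(D+F))$ on $P_0$.
\end{itemize}
\end{itemize}
\end{definition}

In (b) the fibres may have arbitrary singularities away from $D$.

\begin{proposition}\label{proposition-injective}
If $f:X\to T$ is admissible then
$$
f^*:H^q_M(T,\Q(p))\xr{} H^q_M(X,\Q(p))
$$
is injective for all $p,q$.
\begin{proof}
In case (a) we choose any projective extension $\bar f:P\to T$ with $P$ smooth and connected, and set $D=P\backslash X$. Let $d=\dim X-\dim T$. We will find $z\in\CH^d(P)_\Q$ such that
\begin{itemize}
\item[(i)] $\bar f_*z=e\cdot [T]$ with $e\neq 0$,
\item[(ii)] multiplication by $z$ is zero on $H^*_{D,M}(P,\Q(*))$.
\end{itemize}
This suffices. If $f^*w=0$ then $\bar f^*w$ comes from a class with support in $D$, and therefore $e\cdot w=\bar f_*(z\cdot\bar f^*w)=0$.

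For (a). Let $Z$ be the closure of a closed point of the generic fibre of the given subvariety. It is closed in $P$, disjoint from $D$, and generically finite over $T$. Thus $z=[Z]$ satisfies (i). It vanishes on the neighbourhood $P\backslash Z$ of $D$, so (ii) holds by excision.

For (b). On the open set $P_1=P_0\cup(P\backslash F)$ we have the coherent sheaf
$$
\mc E=\Omega^1_{P}(\log(D+F))/\bar f^*\Omega^1_T(\log\Delta).
$$
Let $z$ be any extension of $c_d(\mc E)\in \CH^d(P_1)_\Q$ to $P$. Near a general fibre $P_t$ the sheaf $\mc E$ is locally free, and it restricts to $\Omega^1_{P_t}(\log D_t)$. The logarithmic Gauss-Bonnet formula
$$
\deg c_d(\Omega^1_{P_t}(\log D_t))=(-1)^d\chi(P_t\backslash D_t)
$$
gives (i).

Let $D_i$ be the components of $D$. Local sections of $\bar f^*\Omega^1_T(\log\Delta)$ are regular at the generic points of the $D_i$, so the residues define a surjection
$$
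\mc E\xr{}\bigoplus_i\OO_{D_i}.
$$
By \cite[Lemme~1.5]{Jo} there is a torsor $\pi:\tilde P\to P_0$ under a vector bundle with $\tilde P$ affine. Hence $\pi^*\mc E$ has a global section whose residue along every $\pi^{-1}(D_i)$ equals $1$. This section has no zero on some open neighbourhood $W$ of $\pi^{-1}(D)$. Since $\pi^*\mc E$ is locally free of rank $d$, the pull-back of $z$ to $W$ vanishes. By excision and homotopy invariance the pull-back
$$
H^*_{D,M}(P,\Q(*))\xr{} H^*_{\pi^{-1}(D),M}(W,\Q(*))
$$
is bijective, and (ii) follows.
\end{proof}
\end{proposition}

\subsection{Reduction to the base}

\begin{thm}\label{thm-relative}
Let $f:X\to T$ be admissible. Suppose that an extension $\bar X\to\bar T$ of $f$ to compactifications induces an isomorphism $\CH_0(\bar X)_\Q\cong\CH_0(\bar T)_\Q$. Then
$$
\Hdg(X)=\bar c\left(H^2_M(X,\Q(2))\right)+f^*\Hdg(T).
$$
In particular, $\BH(X,2)$ holds if $T$ is projective, a semi-abelian variety, or a product of smooth curves.
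\begin{proof}
We use \eqref{equation-R-N-generic} for $X$ and for $T$. Let $a\in R(X)\subset R(\eta_X)$. By Proposition \ref{proposition-zero-cycles} we have $a=f^*b$ with $b\in R(\eta_T)$. The class $\delta(b)\in N(T)$ pulls back to $\delta(a)=0$ in $N(X)$, so it vanishes by Proposition \ref{proposition-injective}. Therefore $b\in R(T)$. This shows that $R(T)\to R(X)$ is onto, which gives the first assertion.

If $T$ is projective then $\Hdg(T)=0$. In the other two cases $\BH(T,2)$ is proved in \cite{AK}.
\end{proof}
\end{thm}

\begin{example}\label{example-relative}
The assumption on zero cycles holds if the general fibre of $\bar X\to\bar T$ has $\CH_0\otimes\Q=\Q$. Indeed, the correspondence $\gamma$ in the proof of Proposition \ref{proposition-zero-cycles} then kills the points of a dense open set, and these generate $\CH_0$. So let $P\to T$ be a smooth projective family of rationally connected varieties, and $D$ a relative simple normal crossing divisor with $\chi(P_t\backslash D_t)\neq 0$. Then $\BH(T,2)$ implies $\BH(P\backslash D,2)$. This applies to the complement of an \'etale multisection of degree $\neq 2$ in a $\PP^1$-bundle. For degree $2$ see Example \ref{example-sharp}.
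\end{example}

\subsection{Main theorem}

\begin{lemma}\label{lemma-Albanese}
Let $Y$ be smooth, connected and projective, and suppose that $\CH_0(Y)_\Q$ is supported on a closed subset of dimension $\leq 1$. Let $f:Y\to B$ be the Stein factorization of the Albanese map. Then $B$ is a point or a smooth curve, and $f$ induces isomorphisms on $\CH_0\otimes \Q$ and on $\Pic^0$.
\begin{proof}
By the theorems of Mumford and Roitman, the assumption implies $H^0(Y,\Omega^2_Y)=0$, and that the Albanese map identifies the degree zero part of $\CH_0(Y)_\Q$ with $\Alb(Y)_\Q$ (see \cite{BS} and \cite[Theorems~10.11, 10.17]{Voi}). The first property forces $\dim B\leq 1$. The Albanese map factors through $B$, so the surjection $\Alb(Y)\to\Alb(B)$ has a left inverse and is an isomorphism. Both assertions follow.
\end{proof}
\end{lemma}

\begin{lemma}\label{lemma-choice-Sigma}
Let $\bar X$ be a compactification of a smooth connected variety $X$, with boundary $D$, and let $f:\bar X\to B$ be a morphism onto a smooth curve. Then $X\backslash f^{-1}(\Sigma)\to B\backslash \Sigma$ is admissible for the following finite sets $\Sigma\subset B$.
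\begin{itemize}
\item[(a)] $\Sigma=f(\bar C\backslash C)$, where $C\subset X$ is a closed irreducible curve that dominates $B$, and $\bar C$ is its closure in $\bar X$.
\item[(b)] $\Sigma$ is the set of points whose fibre contains a component of $D$. Here we assume that $D$ is a divisor, that $D\cup f^{-1}(b)$ has simple normal crossings near $D$ for all $b\in B$, and that the general fibre of $X\to B$ has non-zero Euler characteristic.
\end{itemize}
\begin{proof}
Set $T=B\backslash\Sigma$ and $P=f^{-1}(T)$. In case (a) the curve $C\cap P$ is finite over $T$.

For (b). Let $\Delta\subset T$ be the set of critical values of $f$ and of its restrictions to the intersections of components of $D$. We have to check that a local generator of $\Omega^1_T(\log\Delta)$ pulls back to a logarithmic form which is non-zero at each $x\in D\cap P$. If $f(x)\notin\Delta$, this holds because $f$ is submersive on the stratum of $D$ through $x$. If $f(x)\in\Delta$, the residue of the form along a component of the fibre through $x$ is a unit times the multiplicity of that component, which is non-zero.
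\end{proof}
\end{lemma}

The normal crossing assumptions in (b) can always be achieved by blowing up $\bar X$. This is harmless by Lemma \ref{lemma-birational}.

\begin{thm}\label{main-thm}
Let $X$ be smooth and connected, with compactification $\bar X$ and boundary $D$. Suppose that $\CH_0(\bar X)_\Q$ is supported on a closed subset of dimension $\leq 1$. Let $f:\bar X\to B$ be as in Lemma \ref{lemma-Albanese}, and set $\Gamma=\ker(\Pic^0(B)_\Q\to\Pic(X)_\Q)$.
\begin{enumerate}
\item There is an exact sequence
$$
H^2_M(X,\Q(2))\xr{\bar c}\Hdg(X)\xr{\rho} V(B)/\{\C^*,\Gamma\}\xr{f^*} H^3_M(X,\Q(2)).
$$
If $B$ is a point then $\BH(X,2)$ holds. If $B$ is a curve then
$$
\rho(\alpha)=\frac{1}{\deg (f|_C)}\sum_{x\in C\cap D}\{r(x),[f(x)]\},
$$
where $r$ is the residue of a lift of $\alpha$, and $C\subset\bar X$ is a general complete intersection curve.
\item Let $B$ be a curve, and $\Sigma\subset B$ a finite set such that $X\backslash f^{-1}(\Sigma)\to B\backslash\Sigma$ is admissible. Then every value of $\rho$ is a sum of symbols $\{\lambda,[b]-[b']\}$ with $\lambda\in\C^*_\Q$ and $b,b'\in\Sigma$. If the classes $f^*[b]$, $b\in\Sigma$, agree in $\Pic(X)_\Q$ then $\BH(X,2)$ holds.
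\item The open sets $U\subset X$ that satisfy $\BH(U,2)$ form a basis of the topology.
\end{enumerate}
\end{thm}

\begin{proof}
For (1). By Lemma \ref{lemma-Albanese} and Proposition \ref{proposition-zero-cycles}, the map $f^*$ identifies $V(B)=N(B)$ with $N(\bar X)$, and $\Gamma$ with $\Gamma_X$. The exact sequence is therefore that of Proposition \ref{proposition-cokernel}. Let $a$ be a lift of $\alpha$ and write $\delta(a)=f^*v$ with $v\in V(B)$. Then
$$
\deg(f|_C)\cdot v=(f|_C)_*(\delta(a)|_C),
$$
and the formula follows from \eqref{equation-curve}.

For (2). The class $f^*v=\delta(a)$ vanishes on $X$. By Proposition \ref{proposition-injective}, $v$ vanishes on $B\backslash\Sigma$, so $v=\sum_{b\in\Sigma}\{\lambda_b,[b]\}$. If $\Sigma$ is empty we are done. Otherwise fix $b'\in\Sigma$. Since $v\in V(B)$ we have $\prod_b\lambda_b=1$ in $\C^*_\Q$, and thus
$$
v=\sum_{b\in\Sigma}\{\lambda_b,[b]-[b']\}.
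$$
Under the last assumption all $[b]-[b']$ lie in $\Gamma$. Hence $\rho=0$.

For (3). We may assume that $B$ is a curve. Let $U\subset X$ be open and $x\in U$. Choose $\Sigma$ for $U$ by Lemma \ref{lemma-choice-Sigma}(a). There is a finite set $S\subset B$, not containing $f(x)$, such that the line bundles $\OO(b)$, $b\in\Sigma$, are trivial on $B\backslash S$. Now (2) applies to the neighbourhood $U\backslash f^{-1}(S)$ of $x$ and the set $\Sigma\cup S$.
\end{proof}

\section{Arbitrary varieties}

\subsection{Restriction to a very general curve}
In the next two statements $k\subset\C$ is algebraically closed, and $Y\subset\PP^m_k$ is smooth, connected and projective of dimension $n\geq 2$. We denote by $S$ the projective space of divisors cut out on $Y$ by cubics, and by $\mc Y\subset Y\times S$ the universal divisor. The projection $p:\mc Y\to S$ is flat. The projection $q:\mc Y\to Y$ is a projective bundle with tautological line bundle $p^*\OO(1)$.

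\begin{lemma}\label{lemma-fibres}
Let $t\in S$ be a point of codimension $1$, and $\mc Y_t$ the fibre over $k(t)$.
\begin{enumerate}
\item $\mc Y_t$ is geometrically integral. A rational function on $\mc Y_t$ whose divisor vanishes as a cycle belongs to $k(t)^*$.
\item The restriction $\Pic^0(Y)_\Q\to\Pic(\mc Y_t^{\rm sm})_\Q$ to the smooth locus is injective.
\end{enumerate}
\begin{proof}
Outside a subset of codimension $2$ in $S$, the fibres of $p$ have at most one singular point, and it is an ordinary double point \cite{Ka}. They are connected, being ample.

For (1). If $n\geq 3$, or if $\mc Y_t$ is smooth, then $\mc Y_t$ is geometrically normal and the claim is clear. Let $n=2$ and let $\mc Y_t$ have a node. If the geometric fibre were reducible, it would be $C_1+C_2$ with $C_1\cdot C_2=1$. Then $C_i^2=3\deg C_i-1\geq 2$, which contradicts the Hodge index theorem.

The pairs $(y,s)\in \mc Y$ such that the divisor $s$ is singular at $y$ form a projective bundle over $Y$, with function field $k(t)$. Cubics separate $2$-jets, so on its generic fibre the three coefficients of the quadratic part of $s$ at $y$ are independent linear forms. The discriminant of this quadratic part is therefore not a square, and the two branches at the node are conjugate over $k(t)$. In other words, the normalization of $\mc Y_t$ has a single closed point over the node. A function with zero divisor on $\mc Y_t$ thus has zero divisor on the normalization, and is constant.

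For (2). Suppose that $L\in\Pic^0(Y)$ is torsion on $\mc Y^{\rm sm}_t$. If $n\geq 3$, let $C\subset \mc Y_t^{\rm sm}$ be a smooth complete intersection curve. If $n=2$, let $C$ be the normalization of $\mc Y_t$. In both cases $L|_C$ is torsion; for $n=2$ this is because $L|_C$ has degree zero and $C\backslash \mc Y_t^{\rm sm}$ has at most one closed point.

Over an algebraic closure of $k(t)$, the image of $C$ in $Y$ is an intersection of ample divisors. No non-constant morphism from $Y$ to an abelian variety can contract it. Hence $\Alb(C)\to\Alb(Y)$ is onto, the dual map has finite kernel, and $L$ is torsion.
\end{proof}
\end{lemma}

\begin{proposition}\label{proposition-Lefschetz}
Let $H\subset Y_\C$ be cut out by a cubic form whose coefficients are algebraically independent over $k$. Let $\xi\in H^3_M(Y,\Q(2))$, and let $\Lambda\subset\Pic^0(Y)_\Q$ be a subspace. If $\xi|_H\in\{\C^*,\Lambda|_H\}$ then $\xi\in\{k^*,\Lambda\}$.
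\begin{proof}
The variety $H$ is a base change of the generic fibre of $p$. By Lemma \ref{lemma-descent} we have
$$
q^*\xi=\sum_j\{\mu_j,L_j\}
$$
on the generic fibre, with $\mu_j\in k(S)^*_\Q$ and linearly independent $L_j\in\Lambda$. Let $t\in S^{(1)}$. The left hand side extends to $\mc Y$, so \eqref{equation-residue} shows that $\sum_j\ord_t(\mu_j)L_j$ vanishes on $\mc Y_t^{\rm sm}$. By Lemma \ref{lemma-fibres}(2), all $\ord_t(\mu_j)$ are zero. Hence $\mu_j\in k^*_\Q$. After subtracting $\sum_j\{\mu_j,L_j\}$ we may assume that $q^*\xi$ vanishes on the generic fibre, and we show that $\xi=0$.

In \eqref{equation-Gersten}, the class $q^*\xi$ is now represented by elements $g_t\in k(\mc Y_t)^*_\Q$, for finitely many $t\in S^{(1)}$. The cocycle condition at the points over $t$ says that $g_t$ has zero divisor on $\mc Y_t$. By Lemma \ref{lemma-fibres}(1) we get $g_t\in k(t)^*_\Q$. So the cocycle is the pull-back of the cochain $(g_t)$ on $S$. The latter is a cocycle, because $p^*$ is injective on cycles. Since $H^3_M(S,\Q(2))$ consists of the symbols $\{\lambda,\OO(1)\}$, we obtain
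$$
q^*\xi=\{\lambda,p^*\OO(1)\}\quad\text{for some $\lambda\in k^*_\Q$.}
$$
The projective bundle formula for $q$ implies $\xi=0$.
\end{proof}
\end{proposition}

\begin{thm}\label{thm-curve}
Let $X$ be any smooth connected variety of dimension $n\geq 2$, with compactification $\bar X\subset\PP^m$ and boundary $D$. Let $C$ be the intersection of $\bar X$ with $n-1$ very general cubic hypersurfaces. Then the sequence
$$
H^2_M(X,\Q(2))\xr{\bar c}\Hdg(X)\xr{\rho_C} V(C)/\{\C^*,\Gamma_X|_C\}
$$
is exact, where $\rho_C(\alpha)=\sum_{x\in C\cap D}\{r(x),[x]\}$ and $r$ is the residue of a lift of $\alpha$.
\begin{proof}
By \eqref{equation-curve}, $\rho_C$ is the map $\rho$ of Proposition \ref{proposition-cokernel} followed by restriction to $C$. We must show that the two maps have the same kernel.

The spaces $\Hdg(X)$ and $\Gamma_X$ have finite dimension. Choose lifts $a_1,\dots,a_l$ of a basis of $\Hdg(X)$. Choose a countable algebraically closed field $k_0\subset\C$ over which $\bar X\subset \PP^m$, the components of $D$, and the classes $\delta(a_j)$ are defined. We take cubic forms whose coefficients are jointly algebraically independent over $k_0$. Let $Y_i\subset\bar X$ be cut out by the first $i$ of them. It is defined over the algebraic closure $k_i\subset\C$ of the field generated by $k_0$ and their coefficients, and $Y_{n-1}=C$.

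Suppose $\rho_C(\alpha)=0$. Lift $\alpha$ to a rational combination $a$ of the $a_j$ and set $\xi=\delta(a)$. Then $\xi|_{Y_i}\in\{\C^*,\Gamma_X|_{Y_i}\}$ for $i=n-1$. If this holds for some $i\geq 1$, it holds for $i-1$ by Proposition \ref{proposition-Lefschetz}, applied to $Y_{i-1}$ over $k_{i-1}$. For $i=0$ we obtain $\rho(\alpha)=0$.
\end{proof}
\end{thm}

\subsection{Open subsets and the generic point}

\begin{proposition}\label{proposition-failure}
Let $Y$ be smooth, connected and projective, with $\dim Y\geq 2$ and $H^1(Y,\Q)\neq 0$. Every non-empty open set $U_0\subset Y$ contains an open set $U$ for which $\BH(U,2)$ fails.
\begin{proof}
Let $A$ be an ample line bundle, and let $\Lambda\subset\Pic(Y)_\Q$ be spanned by $A$ and the divisorial components of $Y\backslash U_0$. As $\Pic^0(Y)_\Q$ is uncountable, there is an $L\in\Pic^0(Y)$ whose class is not in $\Lambda$. Replacing $A$ by a power, we find sections
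$$
h_1,h_3\in H^0(Y,A\otimes L),\qquad h_2,h_4\in H^0(Y,A\otimes L^{-1})
$$
whose divisors $H_i$ are smooth and connected and form a normal crossing divisor. Let $k\subset\C$ be a countable algebraically closed field over which all these data are defined.

Consider the divisors $D_\lambda=\{h_1h_2=\lambda h_3h_4\}$ for $\lambda\in\C^*$. At a base point of this pencil, $D_\lambda$ is smooth unless all four $h_i$ vanish. By Bertini's theorem, $D_\lambda$ is therefore normal for all $\lambda$ outside a finite subset of $k$. Being ample, it is then irreducible. After rescaling $h_1$ we may assume that $D_1$ is irreducible. Fix $\lambda\in\C\backslash k$ and set
$$
U=U_0\backslash(D_1\cup D_\lambda).
$$
Then $\Gamma_U\subset\Lambda$.

The function $u=(h_1h_2-\lambda h_3h_4)/(h_1h_2-h_3h_4)$ is a unit on $U$. It equals $\lambda$ on $H_1$ and $H_2$, and it equals $1$ on $H_3$ and $H_4$. The divisor $H_1-H_2-H_3+H_4$ is principal, so on $U$ we have
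$$
0=\{u,[H_1]-[H_2]-[H_3]+[H_4]\}=\{\lambda,[H_1]-[H_2]\}=2\{\lambda,L\}.
$$
Moreover $\{\lambda,L\}\in N(Y)$, by Proposition \ref{proposition-cokernel} for an open set on which $L$ is trivial. The same proposition for $U$ shows that $\{\lambda,L\}$ is a value of $\rho$ on $\Hdg(U)$.

If $\BH(U,2)$ were true, we would get $\{\lambda,L\}\in\{\C^*,\Lambda\}$. By Lemma \ref{lemma-descent}, an equality $\{\lambda,L\}=\sum_j\{\mu_j,L_j\}$ with $L_j\in\Lambda$ would hold over the rational function field $k(\lambda)$. Taking the boundary \eqref{equation-residue} at $\lambda=0$ gives $L=\sum_j\ord_0(\mu_j)L_j\in\Lambda$, a contradiction.
\end{proof}
\end{proposition}

\begin{thm}\label{thm-question}
Let $Y$ be smooth, connected and projective, of dimension $\geq 2$, with generic point $\eta$.
\begin{enumerate}
\item $\BH(\eta,2)$ holds if and only if, for every open $U\subset Y$, each class in $\Hdg(U)$ is motivic on a Zariski neighbourhood of each point of $U$.
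\item $\BH(U,2)$ holds for all open $U\subset Y$ if and only if $\BH(\eta,2)$ holds and $H^1(Y,\Q)=0$.
\end{enumerate}
\begin{proof}
The limit of Proposition \ref{proposition-cokernel} over $U$ shows that $\BH(\eta,2)$ is equivalent to
\begin{equation}\label{equation-generic}
N(Y)=\{\C^*,\Pic^0(Y)_\Q\}.
\end{equation}

For (1). Assume \eqref{equation-generic}, and let $a$ lift $\alpha\in\Hdg(U)$. Write $\delta(a)=\sum_j\{\lambda_j,L_j\}$ with $L_j\in\Pic^0(Y)_\Q$. By Proposition \ref{proposition-cokernel}, $\alpha$ is motivic on every open subset of $U$ on which the $L_j$ are trivial. These sets cover $U$. The converse is clear.

For (2). Necessity follows from Proposition \ref{proposition-failure}. Sufficiency is due to Chatzistamatiou \cite{Ch}; it holds because \eqref{equation-generic} then reads $N(Y)=0$.
\end{proof}
\end{thm}

\begin{example}\label{example-sharp}
We show that both numerical conditions in Theorem \ref{main-thm}(2) are needed when $\Sigma$ is chosen as in Lemma \ref{lemma-choice-Sigma}(b).

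For the condition on the classes $f^*[b]$, apply Proposition \ref{proposition-failure} to the open set $B\times(\PP^1\backslash\{0,1,\infty\})$ of $B\times\PP^1$, where $B$ has positive genus. The general fibre of the resulting $U\to B$ has negative Euler characteristic, and $\BH(U,2)$ fails.

For the condition on the Euler characteristic, let $B$ have genus $2$. Let $\iota$ be the hyperelliptic involution, and $x:B\to\PP^1$ a map of degree $2$ with a double pole at a point $\infty$. Write $\cl{b}=[b]-[\infty]\in\Pic^0(B)_\Q$, so that $\cl{\iota b}=-\cl{b}$. Choose points $p,q$ such that $\cl{p},\cl{q}$ are linearly independent and no $\cl{b}$ is a non-zero multiple of $M=\cl{p}-\cl{q}$. The difference map $B\times B\to\Pic^0(B)$ is onto, so this excludes only countably many proper closed subsets of $B\times B$. Let $k$ be a countable algebraically closed field of definition of these data, and let $\sigma\in B(\C)\backslash B(k)$. Set
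$$
\Sigma=\{\sigma,\iota\sigma,\infty\},\qquad T=B\backslash\Sigma,
$$
and let $X\to T$ be the $\mathbb{G}_m$-torsor of $\OO(p-q)$. It is the complement of two disjoint sections in a $\PP^1$-bundle over $T$, and it does not meet the fibres over $\Sigma$. All assumptions hold except that $\chi(\mathbb{G}_m)=0$. We claim that $\BH(X,2)$ fails.

The space $\Gamma$ is spanned by $\cl{\sigma}$ and $M$. The function $u=x-x(\sigma)$ is a unit on $T$, and
$$
w=\{u(p),\cl{p}\}-\{u(q),\cl{q}\}\in V(B)
$$
restricts to $\{u,M\}$ on $T$. So $w$ vanishes on $X$ and is a value of $\rho$. Suppose that $w\in\{\C^*,\Gamma\}$. By Lemma \ref{lemma-descent} we have $w=\{\mu,\cl{\sigma}\}+\{\nu,M\}$ over $k(\sigma)\cong k(B)$, with $\mu,\nu\in k(B)^*_\Q$. The boundary \eqref{equation-residue} at $\sigma=b$, for $b\in B(k)$, gives
$$
\ord_b(x-x(p))\cl{p}-\ord_b(x-x(q))\cl{q}=\ord_b(\mu)\cl{b}+\ord_b(\nu)M.
$$
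Hence $\ord_b(\mu)\cl{b}$ equals $\cl{p}$ for $b=p,\iota p$, and equals $-\cl{q}$ for $b=q,\iota q$. For all other $b$ it is a multiple of $M$, and therefore zero. Summing over $b$, we find that the divisor of $\mu$ has class $2M\neq 0$. This is a contradiction.
\end{example}

By Theorems \ref{thm-curve} and \ref{thm-question}, what remains of the conjecture for $n=2$ and $H^1(\bar X,\Q)=0$ is the following reciprocity law.

\begin{question}
In the situation of Theorem \ref{thm-curve}, suppose that $H^1(\bar X,\Q)=0$. Does the residue $r$ of every class in $H^2_{\mc H}(X,\Q(2))$ satisfy
$$
\sum_{x\in C\cap D}\{r(x),[x]\}=0\quad\text{in $V(C)$?}
$$
\end{question}

\begin{thebibliography}{BKL}

\bibitem[AK]{AK} D.~Arapura and M.~Kumar, \emph{Beilinson-Hodge cycles on semiabelian varieties}, Math. Res. Lett. 16 (2009), 557--562.

\bibitem[AS]{AS} M.~Asakura and S.~Saito, \emph{On Beilinson's Hodge and Tate conjectures for open complete intersections}, arXiv:math/0203148.

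\bibitem[BG]{BG} J.~C.~Becker and D.~H.~Gottlieb, \emph{The transfer map and fiber bundles}, Topology 14 (1975), 1--12.

\bibitem[Be]{Be} A.~Beilinson, \emph{Notes on absolute Hodge cohomology}, Contemp. Math. 55, Part I, Amer. Math. Soc., 1986, 35--68.

\bibitem[Bl]{Bl} S.~Bloch, \emph{Algebraic $K$-theory and classfield theory for arithmetic surfaces}, Ann. of Math. 114 (1981), 229--265.

\bibitem[BKL]{BKL} S.~Bloch, A.~Kas and D.~Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. 33 (1976), 135--145.

\bibitem[BS]{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983), 1235--1253.

\bibitem[Ch]{Ch} A.~Chatzistamatiou, \emph{On the Beilinson-Hodge conjecture for $H^2$ and rational varieties}, arXiv:1104.4976.

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Deligne-Beilinson cohomology}, in: Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988, 43--91.

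\bibitem[Hu]{Hu} A.~Huber, \emph{Realization of Voevodsky's motives}, J. Algebraic Geom. 9 (2000), 755--799; corrigendum, ibid. 13 (2004), 195--207.

\bibitem[J1]{J1} U.~Jannsen, \emph{Deligne homology, Hodge-$\mc D$-conjecture, and motives}, in: Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988, 305--372.

\bibitem[J2]{J2} U.~Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. 1400, Springer, 1990.

\bibitem[JL]{JL} R.~de~Jeu and J.~D.~Lewis, \emph{Beilinson's Hodge conjecture for smooth varieties}, arXiv:1104.4364.

\bibitem[Jo]{Jo} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer-Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973, 293--316.

\bibitem[Ka]{Ka} N.~Katz, \emph{Pinceaux de Lefschetz: th\'eor\`eme d'existence}, SGA 7 II, Expos\'e XVII, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[MS]{MS} S.~M\"uller-Stach, \emph{Constructing indecomposable motivic cohomology classes on algebraic surfaces}, J. Algebraic Geom. 6 (1997), 513--543.

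\bibitem[No]{No} M.~Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. 111 (1993), 349--373.

\bibitem[OA]{OA} OpenAI, \emph{Bloch's conjecture for surfaces with $p_g=0$}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[SaM]{SaM} M.~Saito, \emph{Refined cycle maps}, arXiv:math/0103116.

\bibitem[SaT]{SaT} T.~Saito, \emph{$\varepsilon$-factor of a tamely ramified sheaf on a variety}, Invent. Math. 113 (1993), 389--417.

\bibitem[Voe]{Voe} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000, 188--238.

\bibitem[Voi]{Voi} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
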